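\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Unbalanced bipartite graphs of girth eight via Hadamard powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1992, de Caen and Sz\'ekely conjectured that a bipartite graph with parts of sizes $m$ and $n$ and no cycle of length four or six has $o((mn)^{2/3})$ edges whenever $m^{5/4}\ll n\ll m^2$. The triangle removal lemma confirms this when $m^2/n$ grows extremely slowly. We prove the conjecture for $n\ge m^2\,2^{-o(\sqrt{\log m})}$. For smaller $n$ we do not prove it, but we show that the Moore bound $(1+o(1))(mn)^{2/3}$ can be improved by a constant factor as soon as $n\ge(1+\varepsilon)m^{5/4}$. Generalized quadrangles show that this threshold is best possible. Along the way, we extend Higman's inequality for generalized quadrangles, in asymptotic form, to all bipartite graphs of girth at least eight. The proofs use the positivity of Hadamard powers of Gram matrices and make no use of the removal lemma.
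\end{abstract}

\maketitle

\section{Introduction}

For $m\le n$, let $f(m,n)$ be the maximum number of edges in a bipartite graph with parts of sizes $m$ and $n$ which contains no cycle of length four or six. If we call the vertices of the first part \emph{points} and those of the second part \emph{lines}, then $f(m,n)$ is the maximum number of incidences in a geometry in which two points lie on at most one line and no three lines form a triangle. Erd\H{o}s \cite{E79} asked whether $f(m,n)=O(n)$ when $m=O(n^{2/3})$. De Caen and Sz\'ekely \cite{CS92} showed that the answer is negative, and a denser construction was found by Lazebnik, Ustimenko, and Woldar \cite{LUW94}. In the other direction, de Caen and Sz\'ekely \cite{CS92,CS97} proved that $f(m,n)=O((mn)^{2/3})$ for $n\le m^2$. By the work of Neuwirth \cite{N01} and Hoory \cite{H02}, one has the more precise \emph{Moore bound}
\begin{equation}\label{eq_moore}
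f(m,n)\le(1+o(1))(mn)^{2/3}\qquad\text{for } m\le n\ll m^2 .
\end{equation}

The bound \eqref{eq_moore} is attained by large generalized quadrangles. A generalized quadrangle of order $(s,t)$ has $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines, with $s+1$ points on every line. Higman \cite{H71} proved that $t\le s^2$ if $s>1$, and quadrangles of order $(q,q^2)$ exist for every prime power $q$, see \cite{PT09}. These examples therefore reach $n=(1+o(1))m^{5/4}$ and go no further. De Caen and Sz\'ekely \cite{CS92} conjectured that beyond this point, \eqref{eq_moore} does not even give the right order of magnitude (see also \cite[Section 4.4]{N01}).

\begin{conjecture}[de Caen and Sz\'ekely]\label{conj}
If $m^{5/4}\ll n\ll m^2$, then $f(m,n)=o((mn)^{2/3})$.
\end{conjecture}

They verified their conjecture for $n$ in an interval just below $m^2$ \cite[Theorem 4]{CS97}. When $n$ is this close to $m^2$, one can appeal to the theorem of Ruzsa and Szemer\'edi \cite{RS78}, which says that only $o(m^2)$ lines can have three or more points. With Fox's bound for the triangle removal lemma \cite{F11}, this argument works when $m^2/n\le 2^{c\log^* m}$ for a small constant $c>0$. We know of no published improvement to the leading term of \eqref{eq_moore} when $m^2/n$ is a power of $m$.

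In this paper, we prove Conjecture \ref{conj} whenever $m^2/n\le 2^{o(\sqrt{\log m})}$. In the rest of the range we fall short of the conjecture and save only a constant factor. This suffices to settle how unbalanced a graph can be while asymptotically attaining the Moore bound: we must have $n\le(1+o(1))m^{5/4}$, just as for generalized quadrangles.

\subsection{Structure of the paper}

Our results on $f(m,n)$ are stated in Section \ref{intro_edges}. They follow from two results on graphs with given minimum degrees, which are stated in Section \ref{intro_degrees}. Section \ref{intro_notation} fixes notation. Section \ref{section_powers} contains the linear algebra and does not involve girth. We prove the minimum degree results in Section \ref{section_degrees} and deduce the bounds on $f(m,n)$ in Section \ref{section_edges}. Section \ref{section_concluding} lists some questions which remain open.

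\subsection{The number of edges}\label{intro_edges}

Our first theorem gives the conjecture in the range mentioned above, with an explicit rate.

\begin{theorem}\label{thm_window}
There is a constant $C$ such that the following holds. If $m\le n\le m^2/2$ and $R=m^2/n$, then
\[
f(m,n)\le C\left(R^{-1/12}+\left(\frac{(\log R)^2}{\log m}\right)^{1/15}\right)(mn)^{2/3}.
\]
In particular, Conjecture \ref{conj} holds for $n\ge m^2\,2^{-o(\sqrt{\log m})}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_window} can be read as a Ruzsa--Szemer\'edi theorem for large uniformity. For $r\to\infty$, the Moore bound allows an $r$-uniform linear hypergraph with $m$ vertices and no triangle to have $(1+o(1))m^2/r^3$ edges, and the quadrangles of order $(q,q^2)$ attain this with $r=(1+o(1))m^{1/4}$. Theorem \ref{thm_window} shows that there are only $o(m^2/r^3)$ edges if $r\le 2^{o(\sqrt{\log m})}$.
\end{remark}

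Our second theorem applies throughout the range of the conjecture.

\begin{theorem}\label{thm_threshold}
For every $\varepsilon>0$ there is a $\delta>0$ such that if $(1+\varepsilon)m^{5/4}\le n\le\delta m^2$, then
\[
f(m,n)\le(1-\delta)(mn)^{2/3}.
\]
\end{theorem}

The factor $1+\varepsilon$ cannot be replaced by any constant smaller than $1$. Indeed, a generalized quadrangle of order $(q,q^2)$ has $(1+o(1))q^4$ points, $(1+o(1))q^5$ lines, and $(1+o(1))q^6$ incidences.

\subsection{Graphs with given minimum degrees}\label{intro_degrees}

For positive integers $s$ and $t$, an \emph{$(s,t)$-graph} is a nonempty bipartite graph with no cycle of length four or six, in which every line has degree at least $s+1$ and every point has degree at least $t+1$. Counting the points within distance three of a fixed line shows that the number $m$ of points in such a graph satisfies
\begin{equation}\label{eq_moore_degree}
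m\ge(s+1)(st+1)>s^2t .
\end{equation}
We improve this by an arbitrarily large factor once $t$ is quasipolynomial in $s$.

\begin{theorem}\label{thm_large}
There is a constant $C_0$ such that the following holds for every real $K\ge1$. If $s\ge C_0K$ and $\log t\ge C_0K^5(\log s)^2$, then every $(s,t)$-graph has more than $Ks^2t$ points.
\end{theorem}

The next inequality requires no relation between $s$ and $t$.

\begin{theorem}\label{thm_higman}
Every $(s,t)$-graph with $m$ points satisfies
\[
\frac{2s^2t}{m}\le 1+\frac{m}{t^2}+\frac{6s}{t}.
\]
\end{theorem}

For generalized quadrangles with $s\to\infty$, this gives $t\le(1+o(1))s^2$, and for those of order $(q,q^2)$ both sides tend to $2$. Thus Theorem \ref{thm_higman} is an asymptotic form of Higman's inequality which holds for all $(s,t)$-graphs. If $m\le 2s^2t$, then its right side is at most $1+2s^2/t+6s/t$. Using $1/(1+u)\ge1-u$, we obtain the following corollary, which asymptotically doubles \eqref{eq_moore_degree} when $t\gg s^2\gg1$.

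\begin{corollary}\label{cor_double}
Every $(s,t)$-graph has at least $2s^2t-4s^4-12s^3$ points.
\end{corollary}

\begin{remark}
Higman's inequality is an instance of the Krein conditions for strongly regular graphs, see \cite{BCN89}. Inequalities of Krein type for arbitrary regular graphs, which rest on the positivity of Hadamard products, were obtained by Balla \cite{B21} and by R\"aty, Sudakov, and Tomon \cite{RST23}. They are stated in terms of the second largest eigenvalue, over which we have no useful control here. Our argument uses only the negative part of the spectrum.
\end{remark}

\subsection{Notation and definitions}\label{intro_notation}

Logarithms are to base $2$, and $a\ll b$ means $a=o(b)$.

\subsubsection*{Linear algebra}

For real symmetric matrices $X$ and $Y$, we write $\ip{X}{Y}_F=\tr(XY)$ for the Frobenius inner product, $\|X\|_F$ for the associated norm, and $X\odot Y$ for the Hadamard (entrywise) product. The notation $X\succeq Y$ means that $X-Y$ is positive semidefinite, and $J$ is the all ones matrix. If $X,Y\succeq0$, then $\ip{X}{Y}_F\ge0$, and $X\odot Y\succeq0$ by the Schur product theorem.

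For a finite set $\Omega$, we equip $\R^\Omega$ with the \emph{normalized} inner product $\ip{u}{v}=|\Omega|^{-1}\sum_{z\in\Omega}u(z)v(z)$, so that the constant function $\one$ is a unit vector. Tensor powers carry the induced inner product. If $u$ and $v$ are independent random vectors, then
\begin{equation}\label{eq_tensor}
\E\,\ip{u}{v}^k=\ip{\E\,u^{\otimes k}}{\E\,v^{\otimes k}} .
\end{equation}
In particular, this moment is nonnegative for every $k$ when $u$ and $v$ have the same distribution. For a probability distribution $\rho$ on a finite set, $\E_\rho$ denotes expectation over $x$ drawn from $\rho$, and $\E_{\rho\times\rho}$ denotes expectation over $x$ and $y$ drawn independently from $\rho$.

\subsubsection*{Points and lines}

We write $P$ for the set of points, $d_x$ for the degree of a point $x$, and $|L|$ for the degree of a line $L$. If $x$ and $L$ are adjacent, we write $x\in L$. Distinct points $x$ and $y$ are \emph{collinear}, written $x\sim y$, if they lie on a common line, and sums over $x\sim y$ run over ordered pairs. When there is no cycle of length four or six, the common line is unique and any three pairwise collinear points lie on one line. Consequently, a point outside a line $L$ is collinear with at most one point of $L$.

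\section{Hadamard powers of Gram matrices}\label{section_powers}

The Gram matrices which arise in our applications have a large diagonal and bounded entries elsewhere. In this section, we prove two results about such matrices. The first uses only a Hadamard square. The second uses high Hadamard powers, and therefore needs the matrix to have many more rows.

\subsection*{The Hadamard square}

The following lemma bounds the proportion of the squared Frobenius norm of a positive semidefinite matrix which can lie on the edges of a graph. Ando and Lin \cite{AL15} proved a bound of this kind in terms of the chromatic number, and Coutinho and Spier \cite{CS23} used the Hadamard square to replace it by the vector chromatic number. We use their idea, but treat the diagonal separately.

\begin{lemma}\label{lem_square}
Let $\sim$ be the adjacency relation of a graph on a finite set $P$. Let $Q\succeq\theta J$ be a matrix indexed by $P$ whose entries are at most $h$ on the diagonal, at most $\eta$ on adjacent pairs, and at most $1$ elsewhere. Then every $S\succeq0$ satisfies
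\[
(1-\eta)\sum_{x\sim y}S(x,y)^2\le(1-\theta)\|S\|_F^2+h\sum_{x}S(x,x)^2 .
\]
\end{lemma}

\begin{proof}
The matrix $S\odot S$ is positive semidefinite and has nonnegative entries. Writing $T=\sum_{x\sim y}S(x,y)^2$, we therefore have
\[
\theta\|S\|_F^2=\ip{\theta J}{S\odot S}_F\le\ip{Q}{S\odot S}_F\le h\sum_xS(x,x)^2+\eta T+\left(\|S\|_F^2-T\right). \qedhere
\]
\end{proof}

\subsection*{High Hadamard powers}

Let $H\ge2$ and $K\ge1$. We call a finite family $(W_x)_{x\in P}$ of nonnegative functions in $\R^\Omega$ an \emph{$(H,K)$-family} if
\[
\ip{W_x}{\one}=1,\qquad \ip{W_x}{W_x}\le H,\qquad\text{and}\qquad\ip{W_x}{W_y}\le K\quad\text{for all }x\ne y .
\]
We will show that after rescaling, the members of a large $(H,K)$-family split into a bounded part and a part whose inner products have a small $k$th moment.

\begin{theorem}\label{thm_decomposition}
Let $(W_x)_{x\in P}$ be an $(H,K)$-family, let $D$ and $k$ be positive integers with $k$ even, and put
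\[
\delta=2/\sqrt D\qquad\text{and}\qquad\ell=D^2k\lceil\log(2K)\rceil+2 .
\]
Let $\pi$ be a probability distribution on $P$ with $0<\pi(x)\le\frac12H^{-\ell}$ for all $x$. Then there are numbers $\beta_x\ge0$ and vectors $w_x,v_x\in\R^\Omega$ such that $\beta_xW_x=w_x+v_x$ and $\|w_x\|\le1$ for all $x\in P$, and
\[
\|\E_\pi w_x\|^2\ge\frac1{8K},\qquad \|\E_\pi v_x^{\otimes k}\|\le\delta^k .
\]
\end{theorem}

The proof combines two techniques of Kelley and Meka \cite{KM23}, in the form for matrices given by Kelley, Lovett, and Meka \cite{KLM24}. These are sifting, which is a variant of dependent random choice \cite{FS11}, and the positivity of the moments \eqref{eq_tensor}. Abboud, Fischer, Kelley, Lovett, and Meka \cite{AFKLM24} used them to decompose graphs into pseudorandom pieces. In our setting, the argument terminates because of the bound on the inner products. We begin with sifting, which yields a distribution on which the $j$th moment of the inner product is not much larger than the $j$th power of its mean.

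\begin{lemma}\label{lem_sifting}
Let $j$ and $N$ be positive integers and let $(W_x)_{x\in U}$ be an $(H,K)$-family with $|U|\ge H^{Nj+2}$. Then there is a probability distribution $\rho$ on $U$ such that $a=\|\E_\rho W_x\|^2$ satisfies
\[
a\le2K\qquad\text{and}\qquad\E_{\rho\times\rho}\ip{W_x}{W_y}^j\le2(2K)^{j/N}a^j .
\]
\end{lemma}

\begin{proof}
Let $Q(x,y)=\ip{W_x}{W_y}$, so that $0\le Q\le H$. Put $M_p=|U|^{-2}\sum_{x,y\in U}Q(x,y)^p$, with $M_0=1$, and put $r_p=M_{p+1}/M_p$. The average of the $W_x$ has inner product $1$ with $\one$, so $M_1\ge1$. By Cauchy--Schwarz, $M_{p+1}^2\le M_pM_{p+2}$. Hence $1\le r_0\le r_1\le\cdots$ and $M_p\ge1$ for all $p$. Separating the terms with $x=y$ gives $M_{p+1}\le KM_p+H^{p+1}/|U|$, and so $r_{Nj}\le K+1\le2K$. We may therefore fix $p\in\{0,j,\ldots,(N-1)j\}$ such that
\[
r_{p+j}\le(2K)^{1/N}r_p .
\]

For $z=(z_1,\ldots,z_p)\in\Omega^p$, let $g_z(x)=\prod_{i=1}^pW_x(z_i)$, where an empty product is $1$. Choose $z$ at random with probability proportional to $\left(\sum_{x\in U}g_z(x)\right)^2$, and let $\rho_z$ be the distribution on $U$ which is proportional to $g_z$. The uniform average of $g_z(x)g_z(y)$ over $z\in\Omega^p$ is $Q(x,y)^p$. Thus every function $F\colon U\times U\to\R$ satisfies
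\begin{equation}\label{eq_sifting}
\E_z\,\E_{\rho_z\times\rho_z}F(x,y)=\frac{1}{M_p|U|^2}\sum_{x,y\in U}Q(x,y)^pF(x,y).
\end{equation}
Let $a_z$, $b_z$, and $c_z$ be the expectations under $\rho_z\times\rho_z$ of $Q$, of $Q^j$, and of the indicator of $x=y$, respectively. Note that $a_z=\|\E_{\rho_z}W_x\|^2$. By \eqref{eq_sifting},
\[
\E_za_z=r_p,\qquad \E_zb_z=\frac{M_{p+j}}{M_p}\le r_{p+j}^j\le(2K)^{j/N}r_p^j,\qquad\E_zc_z\le\frac{H^p}{|U|}.
\]

Call $z$ \emph{good} if $a_z\le2K$. Since $a_z\le K+Hc_z$, any $z$ which is not good has $c_z\ge1/H$, and this has probability at most $H^{p+1}/|U|$. As $a_z\le H$, such $z$ contribute at most $H^{p+j+1}/|U|\le1/2$ to $\E_za_z^j$. On the other hand, $\E_za_z^j\ge r_p^j\ge1$ by Jensen's inequality. The good $z$ therefore contribute at least $r_p^j/2$ to $\E_za_z^j$, while they contribute at most $(2K)^{j/N}r_p^j$ to $\E_zb_z$. It follows that some good $z$ has $b_z\le2(2K)^{j/N}a_z^j$, and we take $\rho=\rho_z$.
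\end{proof}

Next we project the vectors onto the orthogonal complement of their mean. Positivity then bounds a single moment of what remains.

\begin{lemma}\label{lem_piece}
Let $D,k,\delta,\ell$ be as in Theorem \ref{thm_decomposition} and let $(W_x)_{x\in U}$ be an $(H,K)$-family with $|U|\ge H^\ell$. Then there are a probability distribution $\sigma$ on $U$, a unit vector $w$, and vectors $v_x$ for $x$ in the support of $\sigma$, such that $w+v_x$ is a positive multiple of $W_x$ and
\[
\ip{w}{\one}\ge(2K)^{-1/2},\qquad\|\E_\sigma v_x^{\otimes k}\|\le\delta^k .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_sifting} with $j=Dk$ and $N=D\lceil\log(2K)\rceil$, noting that $Nj+2=\ell$ and $2(2K)^{j/N}\le2^{k+1}\le4^k$. Let $\rho$ and $a$ be given by that lemma and put $w=a^{-1/2}\E_\rho W_x$. This is a unit vector with $\ip{w}{\one}=a^{-1/2}\ge(2K)^{-1/2}$.

For $x$ in the support of $\rho$, the number $\alpha_x=\ip{W_x}{w}$ is positive, because all the functions are nonnegative. Let $v_x=W_x/\alpha_x-w$. Then $v_x$ is orthogonal to $w$, and so
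\[
\ip{W_x}{W_y}=\alpha_x\alpha_y\left(1+\ip{v_x}{v_y}\right).
\]
Let $\sigma(x)$ be proportional to $\alpha_x^j\rho(x)$. Since $\E_\rho\alpha_x=\sqrt a$, Jensen's inequality gives $(\E_\rho\alpha_x^j)^2\ge a^j$. Using \eqref{eq_tensor}, we obtain
\[
4^ka^j\ge\E_{\rho\times\rho}\ip{W_x}{W_y}^j=(\E_\rho\alpha_x^j)^2\,\E_{\sigma\times\sigma}\left(1+\ip{v_x}{v_y}\right)^j\ge a^j\sum_{i=0}^j\binom ji\|\E_\sigma v_x^{\otimes i}\|^2 .
\]
We keep only the term $i=k$. As $\binom{Dk}{k}\ge D^k$, it follows that $\|\E_\sigma v_x^{\otimes k}\|^2\le(4/D)^k=\delta^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_decomposition}]
We remove such pieces from $\pi$ greedily. Let $\pi_0=\pi$. If the measure $\pi_{i-1}\le\pi$ has total mass greater than $1/2$, then its support $U$ has at least $H^\ell$ elements. Let $\sigma_i$, $w^{(i)}$, and $v_x^{(i)}$ be given by Lemma \ref{lem_piece} for this $U$. Let $\lambda_i>0$ be maximal subject to $\lambda_i\sigma_i\le\pi_{i-1}$ and put $\pi_i=\pi_{i-1}-\lambda_i\sigma_i$. The support shrinks at every step, so the process ends. At that time $\sum_i\lambda_i\sigma_i\le\pi$ and $1/2\le\sum_i\lambda_i\le1$.

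Put $\mu_i(x)=\lambda_i\sigma_i(x)/\pi(x)$, so that $\sum_i\mu_i(x)\le1$, and define
\[
w_x=\sum_i\mu_i(x)w^{(i)},\qquad v_x=\sum_i\mu_i(x)v_x^{(i)},
\]
where terms with $\mu_i(x)=0$ are omitted. Then $w_x+v_x$ is a nonnegative multiple of $W_x$, we have $\|w_x\|\le1$, and
\[
\|\E_\pi w_x\|\ge\ip{\E_\pi w_x}{\one}=\sum_i\lambda_i\ip{w^{(i)}}{\one}\ge(8K)^{-1/2}.
\]
Since $k$ is even, the function $u\mapsto u^k$ is convex and vanishes at $0$. Hence
\[
\ip{v_x}{v_y}^k\le\sum_{i,i'}\mu_i(x)\mu_{i'}(y)\ip{v_x^{(i)}}{v_y^{(i')}}^k .
\]
Taking expectations under $\pi\times\pi$ and applying \eqref{eq_tensor} and Cauchy--Schwarz, we conclude that $\|\E_\pi v_x^{\otimes k}\|^2\le\sum_{i,i'}\lambda_i\lambda_{i'}\delta^{2k}\le\delta^{2k}$.
\end{proof}

\section{Graphs with given minimum degrees}\label{section_degrees}

Throughout this section, we fix an $(s,t)$-graph with $m$ points and $e$ edges. Choose an edge $(x,L)$ uniformly at random and then a uniformly random point $y\ne x$ of $L$. The resulting distribution on collinear pairs is
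\[
\nu(x,y)=\frac1{e(|L|-1)},\qquad\text{where $L$ is the line through $x$ and $y$.}
\]
It is symmetric, and both of its marginals are equal to $\pi(x)=d_x/e$. The lines through a point are otherwise disjoint, so $d_x\le m/s$. Hence $mt\le e\le m^2/s$, and therefore
\begin{equation}\label{eq_measures}
\pi(x)\le\frac1{st}\qquad\text{and}\qquad\nu(x,y)\le\left(\frac m{st}\right)^2\pi(x)\pi(y).
\end{equation}
Let $A$ be the symmetric matrix with $A(x,y)=\nu(x,y)/\sqrt{\pi(x)\pi(y)}$. Explicitly, $A(x,y)=1/\big((|L|-1)\sqrt{d_xd_y}\big)$ if $x$ and $y$ are distinct points of a line $L$, and all other entries are zero.

\begin{proof}[Outline of the proofs of Theorems \ref{thm_large} and \ref{thm_higman}]
Consider the neighborhoods of the points in the collinearity graph. Any two of them have a small intersection, and those of collinear points are almost disjoint. If $t$ is quasipolynomial in $s$, then Theorem \ref{thm_decomposition} replaces these neighborhoods by bounded vectors. The error is small in a moment of order $\log s$, which is high enough to control the collinear pairs even though they form only about a $1/s$ fraction of all pairs. A typical line then carries more than $s$ bounded vectors which are almost orthogonal and all correlate with $\one$. This is impossible for large $s$.

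For Theorem \ref{thm_higman}, put $\theta=s^2t/m$ and suppose that $t\gg s^2$. Since triangles occur only inside lines, the cubes of the negative eigenvalues of $A$ must cancel the eigenvalue $1$. This gives a positive semidefinite matrix with a proportion of at least about $\theta$ of its squared norm on the collinear pairs. By Lemma \ref{lem_square}, this proportion is at most about $1-\theta$, so $\theta$ is at most about $1/2$.
\end{proof}

We first record what we need about $A$ and about the neighborhoods.

\begin{lemma}\label{lem_walk}
The matrix $A$ has the unit eigenvector $(\sqrt{\pi(x)})_{x\in P}$ with eigenvalue $1$, and all of its eigenvalues are at least $-1/s$. Moreover, $A^2(x,x)\le1/(st)$ and $A^3(x,x)\le1/(st^2)$ for all $x\in P$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi$ is the marginal of $\nu$. For a line $L$, let $u_L$ be the vector with entries $d_x^{-1/2}$ for $x\in L$ and $0$ elsewhere. The positive semidefinite matrix $\sum_Lu_Lu_L^\intercal/(|L|-1)$ agrees with $A$ off the diagonal, and its diagonal entries are $d_x^{-1}\sum_{L\ni x}(|L|-1)^{-1}\le1/s$. Hence $A\succeq-I/s$. Next,
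\[
A^2(x,x)=\sum_{L\ni x}\ \sum_{y\in L\setminus\{x\}}\frac1{(|L|-1)^2d_xd_y}\le\frac1{st}.
\]
Finally, three pairwise collinear points lie on one line, and so
\[
A^3(x,x)=\sum_{L\ni x}\ \sum_{\substack{y,z\in L\setminus\{x\}\\ y\ne z}}\frac1{(|L|-1)^3d_xd_yd_z}\le\frac1{st^2}. \qedhere
\]
\end{proof}

Lemma \ref{lem_walk} implies that $A\succeq\sqrt\pi\sqrt\pi^{\,\intercal}-I/s$. Applying this to each coordinate of $\sqrt{\pi(x)}\,w_x$, we see that any family of vectors $(w_x)_{x\in P}$ satisfies
\begin{equation}\label{eq_lines}
\E_\nu\ip{w_x}{w_y}\ge\|\E_\pi w_x\|^2-\frac1s\,\E_\pi\|w_x\|^2 .
\end{equation}

\begin{lemma}\label{lem_neighborhoods}
There are sets $N_x\subseteq P$ of size $st$, one for each $x\in P$, such that $|N_x\cap N_y|\le s$ if $x\sim y$, and $|N_x\cap N_y|\le t$ if $x$ and $y$ are distinct and not collinear.
\end{lemma}

\begin{proof}
Choose $t$ lines through $x$, choose $s$ points other than $x$ on each of them, and let $N_x$ consist of these points. If $x\sim y$, then $N_x\cap N_y$ is contained in the line through $x$ and $y$, which has at most $s$ points of $N_x$. If $y\ne x$ is not collinear with $x$, then $y$ lies on none of the $t$ chosen lines, so it is collinear with at most one point on each of them.
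\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Suppose that $m\le Ks^2t$. If $C_0$ is large, then the hypotheses give $s\ge100K$ and $t\ge s^4$. Let $\Omega=P$ and let $W_x$ be $m/(st)$ times the indicator function of $N_x$. Then $\ip{W_x}{\one}=1$ and
\[
\ip{W_x}{W_y}=\frac{m}{s^2t^2}|N_x\cap N_y|\le\frac Kt|N_x\cap N_y| .
\]
By Lemma \ref{lem_neighborhoods}, these functions form an $(H,K)$-family with $H=Ks$, and $\ip{W_x}{W_y}\le Ks/t$ whenever $x\sim y$.

Let $k=2\lceil\log H\rceil$ and $D=\lceil(200K)^2\rceil$, and define $\delta$ and $\ell$ as in Theorem \ref{thm_decomposition}. Then $\delta\le1/(100K)$. Since $H\le s^2$, we also have $\ell\log H=O(K^5(\log s)^2)$, with an absolute implied constant. Thus $t\ge H^\ell$ if $C_0$ is large, and \eqref{eq_measures} gives $\pi(x)\le\frac12H^{-\ell}$. Let $\beta_xW_x=w_x+v_x$ be the decomposition provided by Theorem \ref{thm_decomposition}.

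By \eqref{eq_tensor}, every fixed vector $u$ with $\|u\|\le1$ satisfies $\E_\pi\ip{v_x}{u}^k\le\delta^k$, and also $\E_{\pi\times\pi}\ip{v_x}{v_y}^k\le\delta^{2k}$. So if $F(x,y)$ is any one of $\ip{v_x}{w_y}$, $\ip{w_x}{v_y}$, and $\ip{v_x}{v_y}$, then $\E_{\pi\times\pi}F^k\le\delta^k$. Since $k$ is even and $m/(st)\le H$, it follows from \eqref{eq_measures} that
\[
\E_\nu|F|\le\left(\E_\nu F^k\right)^{1/k}\le H^{2/k}\delta\le2\delta .
\]
Moreover, $\beta_x=\ip{w_x}{\one}+\ip{v_x}{\one}$, so $(\E_\pi\beta_x^2)^{1/2}\le1+\delta\le2$. By Cauchy--Schwarz, $\E_\nu\beta_x\beta_y\le4$. Expanding $\ip{w_x+v_x}{w_y+v_y}$ now yields
\[
\E_\nu\ip{w_x}{w_y}\le\E_\nu\big[\beta_x\beta_y\ip{W_x}{W_y}\big]+6\delta\le\frac{4Ks}{t}+\frac{6}{100K}\le\frac{7}{100K}.
\]
However, \eqref{eq_lines} shows that the left side is at least $\frac1{8K}-\frac1s\ge\frac{11}{100K}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_higman}]
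Let $\theta=s^2t/m$, which is less than $1$ by \eqref{eq_moore_degree}. The desired inequality is immediate unless
\[
\theta>\frac12,\qquad m<t^2,\qquad\text{and}\qquad\frac st<\frac16,
\]
so we assume all three. Write $A=A_+-A_-$, where $A_+,A_-\succeq0$ and $A_+A_-=0$, and let $M=\tr(A_-^3)$. By Lemma \ref{lem_walk}, we have $\tr(A_+^3)\ge1$ and $\tr(A^3)\le m/(st^2)$. Hence
\begin{equation}\label{eq_cubes}
M\ge1-\frac{m}{st^2}=1-\frac{s}{\theta t}\ge1-\frac{2s}t>0 .
\end{equation}

Let $S=A_-^2$. The eigenvalues of $A_-$ lie in $[0,1/s]$, so $\|S\|_F^2=\tr(A_-^4)\le M/s$. Since $0\preceq S\preceq A^2$, we also have $0\le S(x,x)\le1/(st)$. The matrix $A$ is supported on the collinear pairs, and it satisfies $\ip{S}{A}_F=-M$ and $\|A\|_F^2\le m/(st)=s/\theta$. Projecting $S$ onto $A$ therefore gives
\[
\sum_{x\sim y}S(x,y)^2\ge\frac{\ip{S}{A}_F^2}{\|A\|_F^2}\ge\frac{\theta M^2}{s}.
\]

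Now let $Q(x,y)=|N_x\cap N_y|/t$. The matrix $Q-\theta J$ is $m/t$ times the Gram matrix of the functions $\one_{N_x}-\frac{st}m\one$, so $Q\succeq\theta J$. By Lemma \ref{lem_neighborhoods}, we may apply Lemma \ref{lem_square} with $h=s$ and $\eta=s/t$ to obtain
\[
\left(1-\frac st\right)\frac{\theta M^2}{s}\le(1-\theta)\frac Ms+\frac{m}{st^2}.
\]
After multiplying by $s/M$, this becomes
\[
\left(1-\frac st\right)\theta M\le1-\theta+\frac{m}{t^2M}.
\]
By \eqref{eq_cubes}, the left side is at least $(1-s/t)(\theta-s/t)\ge\theta-2s/t$. As $s/t<1/6$, the bound \eqref{eq_cubes} also gives $1/M\le1+3s/t$. Since $m<t^2$, the right side is thus at most $1-\theta+m/t^2+3s/t$. We conclude that $2\theta\le1+m/t^2+5s/t$.
\end{proof}

\section{The number of edges}\label{section_edges}

To bound $f(m,n)$, we pass to subgraphs with large minimum degrees. For Theorem \ref{thm_window} we can afford to lose constant factors, so the following standard lemma suffices.

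\begin{lemma}\label{lem_pruning}
Let $G$ be a bipartite graph with $a$ points, $b$ lines, and $e>0$ edges. Then $G$ has a nonempty subgraph in which all points have degree greater than $e/(4a)$ and all lines have degree greater than $e/(4b)$. If $G$ has no cycle of length four or six, then $e\le8(ab)^{2/3}+4(a+b)$.
\end{lemma}

\begin{proof}
Repeatedly deleting a vertex which violates the degree condition removes at most $e/2$ edges in total, which proves the first claim. For the second, we may assume that $e\ge4(a+b)$. The subgraph is then an $(s,t)$-graph with $s=\lfloor e/(4b)\rfloor\ge e/(8b)$ and $t=\lfloor e/(4a)\rfloor\ge e/(8a)$. By \eqref{eq_moore_degree}, we have $a\ge s^2t\ge e^3/(512ab^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_window}]
Let $C_1\ge1$ be a large constant and put
\[
\varepsilon=C_1\left(R^{-1/12}+\left(\frac{(\log R)^2}{\log m}\right)^{1/15}\right).
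\]
We show that $f(m,n)\le16\varepsilon(mn)^{2/3}$. Since $m\le n\le(mn)^{2/3}$, this follows from Lemma \ref{lem_pruning} if $\varepsilon\ge1$. So suppose that $\varepsilon<1$ and $f(m,n)>16\varepsilon(mn)^{2/3}$. Let
\[
s=\lceil\varepsilon R^{1/3}\rceil,\qquad t=\lceil\varepsilon(n^2/m)^{1/3}\rceil,\qquad K=\varepsilon^{-3}.
\]
Both quantities being rounded are at least $1$, and $4u\ge\lceil u\rceil+1$ for $u\ge1$. Lemma \ref{lem_pruning} therefore gives an $(s,t)$-graph with at most $m\le Ks^2t$ points.

It remains to check the hypotheses of Theorem \ref{thm_large}. We have $s/K\ge\varepsilon^4R^{1/3}\ge C_1^4$. Since $R\le m\le n$, we have $t\ge R^{-1/12}m^{1/3}\ge m^{1/4}$. Finally, $s\le2R^{1/3}\le R^2$, so that
\[
K^5(\log s)^2\le4\varepsilon^{-15}(\log R)^2\le4C_1^{-15}\log m\le16C_1^{-15}\log t .
\]
This contradicts Theorem \ref{thm_large} if $C_1$ is large enough.
\end{proof}

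For Theorem \ref{thm_threshold}, we cannot afford to lose a constant factor. Instead, we show that a graph which nearly attains the Moore bound has a subgraph whose minimum degrees are close to the original average degrees.

\begin{lemma}\label{lem_regular}
Fix $0<\gamma<1$. Consider a sequence of bipartite graphs with no cycle of length four or six, having $m$ points, $n$ lines, and $e\ge(1-o(1))(mn)^{2/3}$ edges, where $m\le n\ll m^2$. Then all but finitely many of them have a nonempty subgraph in which all points have degree greater than $(1-\gamma)e/m$ and all lines have degree greater than $(1-\gamma)e/n$.
\end{lemma}

\begin{proof}
Let $\bar s=e/n$ and $\bar t=e/m$, so that $\bar t\ge\bar s\to\infty$. As long as some vertex has positive degree at most $\sqrt{\bar s}$, delete all of its edges. This removes at most $2n\sqrt{\bar s}=o(e)$ edges. Call the resulting graph $G_1$.

A point and a line are joined by at most one path of length three, so the sum of $(d_x-1)(|L|-1)$ over the edges $(x,L)$ of $G_1$ is at most $mn$, where degrees are taken in $G_1$. As all positive degrees exceed $\sqrt{\bar s}$, the sum of $d_x|L|$ is at most $(1+o(1))mn$. For a uniformly random edge $(x,L)$ of $G_1$, put $\xi=d_x/\bar t$ and $\zeta=|L|/\bar s$. Then
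\[
\E\,\xi\zeta\le(1+o(1))\frac{(mn)^2}{e^3}\le1+o(1),\qquad\E\,\frac1\xi\le1+o(1),\qquad\E\,\frac1\zeta\le1+o(1).
\]
The function $\xi\zeta+1/\xi+1/\zeta$ has compact sublevel sets in $(0,\infty)^2$, and by the AM--GM inequality, its minimum value $3$ is attained only at $(1,1)$. Hence $\xi$ and $\zeta$ tend to $1$ in probability.

For a vertex $v$, let $\bar d(v)$ be $\bar t$ if $v$ is a point and $\bar s$ if $v$ is a line. By the above, there are $\eta=o(1)$ and a spanning subgraph $G_2$ with at least $(1-\eta)e$ edges such that $\Delta(v)=(1+\eta)\bar d(v)-d_{G_2}(v)$ is nonnegative for all $v$. Note that $\sum_v\Delta(v)\le4\eta e$.

Starting from $G_2$, we now delete vertices $v$ whose current degree is at most $(1-\gamma)\bar d(v)$, one at a time, for as long as possible. At any stage, let $X$ and $Y$ be the sets of deleted points and lines, and put $\omega=|X|/m+|Y|/n$. Every deleted vertex $v$ has at least $\gamma\bar d(v)-\Delta(v)$ neighbors in $G_2$ which were deleted before it. So $G_2$ has at least $\gamma\omega e-4\eta e$ edges between $X$ and $Y$. By Lemma \ref{lem_pruning}, it has at most $8\omega^{4/3}(mn)^{2/3}+8n$ such edges. Dividing by $e$, we find that
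\[
\gamma\omega\le9\omega^{4/3}+o(1)
\]
holds uniformly over all stages. Let $\omega_0=(\gamma/18)^3$. For all but finitely many graphs in the sequence, this inequality fails throughout the interval $[\omega_0/2,\omega_0]$. Since $\omega$ starts at $0$ and grows in steps of size at most $1/m=o(1)$, the process must stop with $\omega<\omega_0/2$. The remaining graph is nonempty and has the required degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
Suppose that the theorem fails for some $\varepsilon>0$. Then there is a sequence of graphs as in Lemma \ref{lem_regular} with $n\ge(1+\varepsilon)m^{5/4}$. Fix $0<\gamma<1$. The lemma gives $(s,t)$-graphs with at most $m$ points, where $s=\lfloor(1-\gamma)e/n\rfloor$ and $t=\lfloor(1-\gamma)e/m\rfloor$. The inequality of Theorem \ref{thm_higman} remains true when the number of points is replaced by a larger number, so
\[
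\frac{2s^2t}m\le1+\frac m{t^2}+\frac{6s}t .
\]
Here $s^2t/m\ge(1-\gamma)^3-o(1)$ and $s/t=(1+o(1))m/n=o(1)$, while
\[
\frac m{t^2}\le\frac{1+o(1)}{(1-\gamma)^2}\left(\frac{m^5}{n^4}\right)^{1/3}\le\frac{1+o(1)}{(1-\gamma)^2(1+\varepsilon)^{4/3}} .
\]
Passing to the limit and then letting $\gamma\to0$, we obtain $2\le1+(1+\varepsilon)^{-4/3}$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{section_concluding}

The following table combines Theorems \ref{thm_window} and \ref{thm_threshold} with the Moore bound. Here $m\le n\ll m^2$, the number $\varepsilon>0$ is fixed, and $\delta=\delta(\varepsilon)>0$.
\[
\frac{f(m,n)}{(mn)^{2/3}}\le
\begin{cases}
1+o(1)&\text{for all such } n,\\[3pt]
1-\delta&\text{if } n\ge(1+\varepsilon)m^{5/4},\\[3pt]
o(1)&\text{if } n\ge m^2\,2^{-o(\sqrt{\log m})}.
\end{cases}
\]
We finish with some questions that our arguments leave open.

\begin{enumerate}
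\item A natural next step towards Conjecture \ref{conj} is the range $n=m^{2-o(1)}$, which would follow if $(\log s)^2$ could be replaced by $\log s$ in Theorem \ref{thm_large}. One logarithm in our proof is the order of the moments needed to detect the collinear pairs. The other appears because every additional moment multiplies the diagonal terms in Lemma \ref{lem_sifting} by about $s$.

\item For biregular graphs with $m^{5/4}\ll n\ll m^2$, Corollary \ref{cor_double} bounds the number of edges by $(2^{-1/3}+o(1))(mn)^{2/3}$. The constant in Theorem \ref{thm_threshold} is much weaker, because Lemma \ref{lem_regular} applies only very near the Moore bound. Does the constant $2^{-1/3}$ hold without any assumption on the degrees?

\item In the case $m=n^{2/3}$ of Erd\H{o}s's question, the construction of \cite{LUW94} has order $n^{16/15}$ edges, while Theorem \ref{thm_threshold} gives the upper bound $(1-\delta)n^{10/9}$ for large $n$. It would be interesting to narrow the gap between these exponents.

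\item Theorem \ref{thm_large} saves a factor of at most $s/C_0$, so it says nothing about the original problem of Ruzsa and Szemer\'edi. If it held for $s=2$ without the hypothesis $s\ge C_0K$, then a linear triple system with $m$ vertices and no triangle would have $O(m^2/(\log m)^{1/5})$ edges.
\end{enumerate}

\end{document}
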